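# Exact Majorana vortex zero-modes in topological $s$-wave Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-energy Bogoliubov–de Gennes equations by quadratures for a constant-amplitude vortex in a two-dimensional $s$-wave Fermi superfluid with Rashba spin-orbit coupling and a Zeeman field. The solution keeps the full kinetic energy, needs no small parameter, and covers every odd winding number. The Laplace transform of the Majorana mode is an explicit function of one elliptic integral. We prove that the self-conjugate angular channel contains exactly one zero-mode throughout the topological phase, and we obtain its core values and tail amplitudes in closed form. These give an explicit inter-vortex splitting within the tunnelling approximation. The method also yields an exact quantisation condition for the core levels of an ordinary constant-amplitude $s$-wave vortex.

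*Introduction* – Vortices in a topological superfluid bind Majorana zero-modes, whose exchange is non-Abelian [1,2]. An $s$-wave superfluid becomes topological when spin-orbit coupling is combined with a sufficiently strong Zeeman field [3,4]. Exact vortex zero-modes are known for Dirac and $p$-wave models [5–7]. For the spin-orbit-coupled $s$-wave model the radial problem is of fourth order, and it has been regarded as not exactly solvable [8].

Existing treatments are expansions or approximations. Sau *et al.* [4,8] expanded the solutions outside the core in $1/r$ and deduced the zero-mode by counting matching conditions. An index argument was given in Ref. [9]. Toikka [10] took the gap amplitude to be constant and derived a power series about the core of a unit vortex. That series contains two free constants, whose normalisable combination was found by numerical shooting for one set of parameters. Most recently, Slobodskoi, Apostoloff and Burmistrov [11] obtained a WKB-type solution for a large exchange field.

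Here we solve the model of Ref. [10] exactly, at all distances and for all odd windings. We use two classical ideas: the Laplace correspondence between irregular and Fuchsian systems [12], and Hermite's method of integrating an equation through a polynomial product of its solutions [13]. Related Fuchsian systems occur in the theory of the Painlevé VI and Heun equations and of Frobenius manifolds [14–16]. The new step is to show that the vortex problem belongs to this solvable class and to construct the polynomial explicitly.

*Physical system* – We set $\hbar^2/2m=1$. In the basis $(u_\uparrow,u_\downarrow,v_\uparrow,v_\downarrow)$ the Bogoliubov–de Gennes (BdG) Hamiltonian is

$$
H=\begin{pmatrix}
K_{\uparrow\uparrow}&K_{\uparrow\downarrow}&0&\Delta(\mathbf r)\\
K_{\downarrow\uparrow}&K_{\downarrow\downarrow}&-\Delta(\mathbf r)&0\\
0&-\Delta^*(\mathbf r)&-K_{\uparrow\uparrow}&K_{\downarrow\uparrow}\\
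\Delta^*(\mathbf r)&0&K_{\uparrow\downarrow}&-K_{\downarrow\downarrow}
\end{pmatrix},\tag{1}
$$

with $K_{\sigma\sigma}=-\nabla^2-\mu_\sigma$, $K_{\uparrow\downarrow}=\lambda(\partial_x-i\partial_y)$, $K_{\downarrow\uparrow}=-\lambda(\partial_x+i\partial_y)$ and $\mu_{\uparrow,\downarrow}=\bar\mu\pm h$. As in Ref. [10], the vortex is prescribed as $\Delta(\mathbf r)=\Delta e^{i\ell\varphi}$ with real constant $\Delta$. We assume $\lambda\Delta\neq0$ unless stated otherwise. A zero-mode is a solution of $H\mathbf h=0$ in the domain of $H$, the Sobolev space of order two. The bulk is topological for $h^2>\bar\mu^2+\Delta^2$ [3,4].

*Symmetries of the Hamiltonian* – Write $\ell=2n+1$. Rotational symmetry separates the problem into channels in which the four components have angular momenta $(j+n,\,j+n+1,\,j-n,\,j-n-1)$. The particle-hole symmetry $(u,v)\to(v^*,u^*)$ reverses both $j$ and the energy. Zero-modes with $j\ne0$ therefore come in pairs, and an unpaired one must have $j=0$. This self-conjugate channel exists only for odd $\ell$, which we assume from now on.

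*Eigenvalue equation for the zero-mode* – At zero energy the channel $j=0$ splits into two sectors $\eta=\pm1$,

$$
\mathbf h=\big(e^{in\varphi}f,\;e^{i(n+1)\varphi}g,\;\eta e^{-in\varphi}f,\;\eta e^{-i(n+1)\varphi}g\big)^{\mathrm T}.\tag{2}
$$

With $D=\eta\Delta$, the radial functions obey

$$
\begin{aligned}
-f''-\frac{f'}r+\frac{n^2}{r^2}f-\mu_\uparrow f+\lambda\Big(g'+\frac{n+1}{r}g\Big)+Dg&=0,\\
-g''-\frac{g'}r+\frac{(n+1)^2}{r^2}g-\mu_\downarrow g-\lambda\Big(f'-\frac nr f\Big)-Df&=0.
\end{aligned}\tag{3}
$$

For real $f$ and $g$, a constant phase brings (2) to the Majorana form $v_\sigma=u_\sigma^*$. The replacement $(f,g,\ell,h)\to(g,-f,-\ell,-h)$ preserves (3). We may therefore take $\ell>0$ and allow either sign of $h$.

*Closed-form solution* – The derivations for this section are in Appendix A. Define

$$
a=p^2+\mu_\uparrow,\qquad b=p^2+\mu_\downarrow,\qquad c=\lambda p+D,\qquad Q(p)=ab+c^2 .\tag{4}
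$$

Let $w=g'+(n+1)g/r$, and let $F(p)$ and $W(p)$ be the Laplace transforms of $r^nf$ and $r^nw$. The solutions of (3) that are regular at the core correspond one-to-one to the solutions of

$$
\begin{pmatrix}F\\W\end{pmatrix}'=-\ell M\begin{pmatrix}F\\W\end{pmatrix},\qquad
M=\frac1Q\begin{pmatrix}pb+\lambda c&c\\ p(\lambda a-pc)&pa\end{pmatrix}.\tag{5}
$$

Every solution of (5) is holomorphic at $p=\infty$ and vanishes there. The wave function is recovered by integrating around a large circle:

$$
f(r)=\frac1{r^{n}}\oint\frac{\mathrm dp}{2\pi i}\,e^{pr}F(p),\qquad
g(r)=-\frac1{r^{n+1}}\oint\frac{\mathrm dp}{2\pi i}\,e^{pr}\,\frac{W'(p)}{p}.\tag{6}
$$

To integrate (5) we use a symmetric polynomial matrix $S(p)$, given for every odd $\ell$ by the finite product (A5). Its determinant is $-\kappa^2Q^\ell$, which defines a real constant $\kappa^2$. We write $B=S_{11}$. For a unit vortex,

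$$
S=\begin{pmatrix}b&-pc\\-pc&\mu_\downarrow a+c^2\end{pmatrix},\qquad \kappa^2=h-\bar\mu .\tag{7}
$$

Let $p_0$ be a simple root of $Q$ with $b(p_0)\neq0$. Up to a factor, exactly one solution of (5) is holomorphic at $p_0$, namely

$$
\boxed{\;F=\frac{\sqrt B}{Q^{\ell/2}}\,\frac{\sinh\kappa I}{\kappa},\qquad
W=\frac{S_{12}F-\sqrt B\cosh\kappa I}{B},\qquad
I(p)=\ell\int_{p_0}^p\frac{c\,Q^{n}}{B\sqrt Q}\,\mathrm dp'.\;}\tag{8}
$$

Since $Q$ is quartic, $I$ is an elliptic integral. The square roots are continued along the integration path, which avoids the zeros of $B$. Those zeros cause only removable singularities of $F$ and $W$ wherever $Q\neq0$, because (5) is regular there. Only $\kappa^2$ enters (8), and it may have either sign or vanish. An independent solution follows on replacing $(\kappa^{-1}\sinh\kappa I,\cosh\kappa I)$ by $(\cosh\kappa I,\kappa\sinh\kappa I)$.

*Existence of the Majorana zero-mode* – Our main result is the following.

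**Theorem.** *Let $\ell>0$ be odd, $\lambda\Delta\ne0$ and $h^2>\bar\mu^2+\Delta^2$. The channel $j=0$ contains exactly one zero-mode, up to normalisation. It decays exponentially and lies in the sector $\eta=-\operatorname{sgn}(\lambda\Delta)$. It is given by (6) and (8), with $p_0$ the unique positive root of $Q$. On the surface $\mu_\downarrow=-\Delta^2/\lambda^2$, where $b(p_0)=0$, the formula is understood as a limit after normalisation.*

*Proof.* We first count roots, recovering the count of Refs. [8,11]. On the imaginary axis $\operatorname{Im}Q(ik)=2\lambda Dk$, while $Q(0)=\bar\mu^2+\Delta^2-h^2<0$. Hence $Q$ has no imaginary root, and its argument changes by $-2\pi\operatorname{sgn}(\lambda D)$ as $k$ runs over the real line. The right half-plane thus contains one root for $\lambda D<0$ and three for $\lambda D>0$.

Appendix A establishes two facts. First, a regular solution is normalisable if and only if $(F,W)$ is holomorphic for $\operatorname{Re}p>0$, and it then decays exponentially. Second, the local exponents of (5) at a simple root of $Q$ are $0$ and $-\ell/2$.

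For $\lambda D<0$, the only singular point in the right half-plane is the simple real root $p_0$. The solutions holomorphic there form a one-dimensional space, spanned by (8). This space depends continuously on the parameters, which covers the case $b(p_0)=0$.

For $\lambda D>0$, a normalisable solution has a transform that is holomorphic on the Riemann sphere except possibly at the one simple root in the left half-plane. A once-punctured sphere is simply connected, so the transform is single-valued about that root. Because $\ell/2$ is not an integer, it is holomorphic there too. It vanishes at infinity, so it is zero by Liouville's theorem. ∎

For a unit vortex, the theorem gives

$$
F(p)=\sqrt{\frac{p^2-\kappa^2}{Q(p)}}\;\frac1\kappa\sinh\left[\kappa\int_{p_0}^p\frac{(\lambda t+D)\,\mathrm dt}{(t^2-\kappa^2)\sqrt{Q(t)}}\right].\tag{9}
$$

As $p\to\infty$ we have $pF\to f(0)$ and $pW\to2g'(0)$. Therefore

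$$
\frac{g'(0)}{f(0)}=-\frac12\big[\lambda+\kappa\coth\kappa I(\infty)\big].\tag{10}
$$

The path runs along the real axis with $\sqrt Q>0$ and may pass the pole at $t=\kappa$ on either side. Equation (10) is the ratio $F_\downarrow'(0)/F_\uparrow(0)$ that Ref. [10] had to find by shooting.

As a check, let $\Delta\to0$, so that $Q=(p^2-p_0^2)(p^2+k^2)$. The integral becomes elementary, and (10) equals $-\lambda k^2/[2(k^2-\mu_\downarrow)]$. This agrees with the normal-state solution $f=J_0(kr)$, $g=-\lambda kJ_1(kr)/(k^2-\mu_\downarrow)$.

For the parameters of Ref. [10], whose couplings are doubled in our units, a quadrature by hand gives approximately $-3.67$. The shooting value reported there is $-3.59$. We have not traced the 2% difference, but that calculation starts from a truncated series.

The tail is also explicit. If the three roots $p_1,p_2,p_3$ in the left half-plane are distinct, then for any odd $\ell>0$

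$$
\begin{pmatrix}f\\g\end{pmatrix}=\sum_{j=1}^3\frac{A_je^{p_jr}}{\sqrt r}\left[\begin{pmatrix}1\\ \rho_j\end{pmatrix}+O(r^{-1})\right],\qquad
A_j^2=\frac{(-1)^n\,b(p_j)}{\pi Q'(p_j)}\,\frac{\sinh^2\kappa I(p_j)}{\kappa^2},\tag{11}
$$

where $\rho_j=a(p_j)/c(p_j)$. The signs of the $A_j$ are fixed by the continuation in Appendix A.6.

A finite core can be accommodated. Suppose that the amplitude equals $\Delta$ only for $r>r_c$. In (6), replace the circle by a loop that comes from $\operatorname{Re}p=-\infty$ and encircles one $p_j$, and use a solution of (5) that is singular at $p_j$. This gives the three decaying exterior solutions exactly. For the step profile of Refs. [4,8] the interior solutions are Bessel functions, so all entries of the matching conditions become explicit.

In the trivial phase $Q(0)>0$, and the same root count puts two roots $p_\pm$ in the right half-plane in each sector. Suppose that they are distinct and $b(p_\pm)\neq0$. The solution (8) based at $p_-$ is holomorphic at $p_+$ precisely when

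$$
\frac1\kappa\sinh\left[\kappa\,\ell\int_{p_-}^{p_+}\frac{c\,Q^n}{B\sqrt Q}\,\mathrm dp\right]=0,\tag{12}
$$

with the path in the right half-plane (Appendix A.6). This is the exact condition for the fine-tuned zero-modes whose possibility was noted in Ref. [11].

Equation (12) also applies to the Caroli–de Gennes–Matricon problem [17,18]. Take $\lambda=h=0$, a unit vortex, and an energy $|E|<|\Delta|$. The ansatz $u_\uparrow=-ge^{i(n+1)\varphi}$, $v_\downarrow=fe^{in\varphi}$ with $n\ge0$ gives (3) with $D=\Delta$ and $\mu_{\uparrow,\downarrow}=\bar\mu\mp E$. Now $Q=(p^2+\bar\mu)^2+\Delta^2-E^2$ has no imaginary roots and two distinct roots in the right half-plane, at which $b\ne0$. The subgap levels in this channel are therefore exactly the solutions $E$ of (12), with $\ell$ standing for $2n+1$. No quasiclassical approximation is involved.

*Majorana energy splitting* – Two unit vortices a distance $L$ apart hybridise into levels $\pm\varepsilon$. We estimate $\varepsilon$ by Herring's surface integral [19], using the exact single-vortex modes. This is the usual tunnelling approximation for well-separated vortices. It neglects the distortion of each mode by the other vortex's flow, and we do not prove a bound on that error. Appendix B gives, at leading order in $1/L$,

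$$
\varepsilon(L)\simeq\frac{\Big|\sum_{j=1}^3\kappa^{-2}\sinh^2\!\big[\kappa I(p_j)\big]\,K_0(-p_jL)\Big|}{\pi^2\int_0^\infty(|f|^2+|g|^2)\,r\,\mathrm dr},\tag{13}
$$

where $K_0$ is the modified Bessel function and $f,g$ are normalised as in (8).

If a complex pair $-1/\xi\pm ik$ decays most slowly, then $\varepsilon\propto L^{-1/2}e^{-L/\xi}|\cos(kL+\delta)|$. The phase is

$$
\delta=\arg\big[(-p_j)^{-1/2}\sinh^2\kappa I(p_j)\big],\qquad p_j=-1/\xi+ik .
$$

If a real root decays most slowly, the leading term does not oscillate. Both behaviours are familiar from $p$-wave superfluids [7,20]. Equation (13) supplies the amplitude and phase for the $s$-wave system, in place of the unevaluated two-dimensional overlap integral of Ref. [10].

*Conclusions* – The zero-energy equations of a constant-amplitude vortex in the Rashba–Zeeman $s$-wave superfluid are solvable by quadratures for every odd winding. The solution replaces series expansion and shooting by Eqs. (8)–(11), and it proves existence and uniqueness in the self-conjugate channel throughout the topological phase. The gap profile has been prescribed, and its self-consistent determination remains a separate problem.

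## Appendix A: Exact solution of the radial equations

### 1. First-order form

Set $\psi=(f,\;w,\;f'-nf/r-\lambda g,\;-g)^{\mathrm T}$ and $\Pi=\operatorname{diag}(1,1,0,0)$. Then (3) is equivalent to

$$
\psi'=\mathcal A\psi+\frac{\ell\Pi-n-1}{r}\,\psi,\qquad
\mathcal A=\begin{pmatrix}0&0&1&-\lambda\\-D&0&-\lambda&\mu_\downarrow+\lambda^2\\-\mu_\uparrow&0&0&-D\\0&-1&0&0\end{pmatrix}.\tag{A1}
$$

If $J$ exchanges the upper and lower pairs of components, then $J\mathcal A^{\mathrm T}J=\mathcal A$ and $J\Pi J=1-\Pi$. Direct inversion gives $\det(p-\mathcal A)=Q$ and

$$
R\equiv(p-\mathcal A)^{-1}=\begin{pmatrix}M&S_{(1)}/Q\\ *&M^{\mathrm T}\end{pmatrix},\tag{A2}
$$

where $S_{(1)}$ is the matrix in (7) and the lower-left block will not be needed. We also have

$$
\operatorname{tr}M=\frac{Q'}{2Q},\qquad \det M=\frac{p^2}{Q}.\tag{A3}
$$

At a simple root of $Q$, the residue of $M$ thus has trace $1/2$ and determinant zero. The exponents of (5) are $0$ and $-\ell/2$. They do not differ by an integer, so one local solution is holomorphic and another is $(p-p_j)^{-\ell/2}$ times a holomorphic vector [21].

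The origin is a regular singular point of (A1), with exponents $n,n,-n-1,-n-1$. The regular solutions are $\psi=r^n\sum_k\phi_kr^k$, where

$$
\Pi\phi_0=\phi_0,\qquad [k+\ell(1-\Pi)]\phi_k=\mathcal A\phi_{k-1}.
$$

They form a two-dimensional space and satisfy $\|\phi_k\|\le\|\mathcal A\|^k\|\phi_0\|/k!$. Every other solution has $(\psi_3,\psi_4)$ asymptotic to a non-zero vector times $r^{-n-1}$. Then $g$ or $f'-nf/r$ is not square integrable at the core, and the solution is excluded from the domain of $H$.

### 2. Laplace transform

For a regular solution, the transform of $r^n\psi$ is

$$
Y(p)=\sum_k(2n+k)!\,\phi_k\,p^{-\ell-k},
$$

which converges for $|p|>\|\mathcal A\|$. The function $\chi=r^{n+1}\psi$ vanishes at $r=0$ and obeys $\chi'=\mathcal A\chi+\ell\Pi r^n\psi$. Its transform is $-Y'$, so

$$
Y'=-\ell R\,\Pi Y.\tag{A4}
$$

The upper half of (A4) is (5). Since $\Pi Y\sim(2n)!\,\phi_0\,p^{-\ell}$, the map from regular solutions to solutions of (5) is injective. Both spaces have dimension two, so it is bijective.

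The last row of $(p-\mathcal A)Y'=-\ell\Pi Y$ reads $W'+pY_4'=0$. The transform of $r^{n+1}g$ is therefore $Y_4'=-W'/p$. Termwise integration gives (6).

The open contours used for finite cores also give solutions. For any solution $\mathbf v$ of (5), put $\chi=\int e^{pr}R\,(\mathbf v,0)^{\mathrm T}\mathrm dp$. Then $\chi'-\mathcal A\chi=\int e^{pr}(\mathbf v,0)^{\mathrm T}\mathrm dp$. By (5) and an integration by parts, this equals $\ell\Pi\chi/r$, as required.

### 3. The polynomial matrix

Define

$$
T=R\,(1-\ell\Pi)\,R\,(2-\ell\Pi)\,R\cdots R\,(\ell-1-\ell\Pi)\,R,\qquad S=Q^\ell G,\tag{A5}
$$

where $G$ is the upper-right $2\times2$ block of $T$. For $\ell=1$, $T=R$. There are $\ell$ factors $R$, so $S$ is a polynomial.

The matrix $S$ is symmetric. Indeed, $JR^{\mathrm T}J=R$ and $J(k-\ell\Pi)J=-(\ell-k-\ell\Pi)$, so $JT^{\mathrm T}J=(-1)^{\ell-1}T=T$. The upper-right block of this identity is $G^{\mathrm T}=G$.

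Now let $z$ be any solution of $z'=\ell M^{\mathrm T}z$, and put $X=R\,(0,z)^{\mathrm T}$. By (A2), $(0,z')^{\mathrm T}=\ell(1-\Pi)X$. Differentiating $(p-\mathcal A)X=(0,z)^{\mathrm T}$ repeatedly gives

$$
X^{(k)}=R\,(\ell-k-\ell\Pi)\,X^{(k-1)},\qquad k\ge1.\tag{A6}
$$

Hence $X^{(\ell-1)}=T\,(0,z)^{\mathrm T}$, whose upper half is $Gz$. For $k=\ell$, Eq. (A6) says that $X^{(\ell-1)}$ solves (A4). Thus $Gz$ solves (5) for every $z$, which means

$$
G'=-\ell\,(MG+GM^{\mathrm T}).\tag{A7}
$$

By (A3), $Q^\ell\det G$ is constant. Calling this constant $-\kappa^2$, we have $\det S=-\kappa^2Q^\ell$.

At a simple root $p_j$, the residue of $R$ is a rank-one projector $P_j$. It satisfies $P_j\Pi P_j=\operatorname{tr}(\Pi P_j)P_j=P_j/2$. The leading pole of $T$ is therefore $P_j(p-p_j)^{-\ell}\prod_{k=1}^{2n}(k-\ell/2)$. Since $(P_j)_{13}=b(p_j)/Q'(p_j)$,

$$
B(p_j)=\frac{(-1)^n\,\Gamma(\ell/2)^2}{\pi}\,Q'(p_j)^{2n}\,b(p_j).\tag{A8}
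$$

In particular, $B(p_j)\neq0$ whenever $b(p_j)\neq0$.

### 4. Integration

In components, (A7) and (A3) give

$$
B'=2\ell\,(M_{22}B-M_{12}S_{12}),\qquad
S_{12}'=\ell\,\big[(M_{11}+M_{22})S_{12}-M_{12}S_{22}-M_{21}B\big].
$$

For $y=BW-S_{12}F$, these relations and (5) imply

$$
y'=\ell\,\big[M_{22}\,y+M_{12}(S_{22}F-S_{12}W)\big].
$$

Set $\alpha=Q^{\ell/2}F/\sqrt B$ and $\beta=y/\sqrt B$. Using $\det S=-\kappa^2Q^\ell$, we find

$$
\alpha'=-\omega\beta,\qquad\beta'=-\kappa^2\omega\alpha,\qquad
\omega=\frac{\ell M_{12}Q^{\ell/2}}{B}=\frac{\ell\,c\,Q^n}{B\sqrt Q}.\tag{A9}
$$

With $I=\int_{p_0}^p\omega\,\mathrm dp'$ as the independent variable, this system has constant coefficients. Its solution $\alpha=\kappa^{-1}\sinh\kappa I$, $\beta=-\cosh\kappa I$ is (8).

Near $p_0$, the function $\sqrt B$ is holomorphic and $I$ is $(p-p_0)^{\ell/2}$ times a holomorphic function. Hence $Q^{-\ell/2}\kappa^{-1}\sinh\kappa I$ and $\cosh\kappa I$ are holomorphic at $p_0$, and so are $F$ and $W$.

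### 5. Normalisability

Assume that $Q$ has no imaginary root. For a zero-mode, $f$ and $w$ belong to $L^2(r\,\mathrm dr)$. Their Laplace integrals therefore converge and are holomorphic for $\operatorname{Re}p>0$.

Conversely, suppose that $(F,W)$ is holomorphic there. Enclose the remaining roots in a set $\{\operatorname{Re}p\le-\epsilon,\ |p|\le\varrho\}$ with $\epsilon>0$. Its complement on the Riemann sphere is simply connected and contains no singularity of $(F,W)$. The function $W'/p$ is regular at $p=0$, because the second row of $M$ contains a factor $p$. The contour in (6) can thus be moved into $\operatorname{Re}p\le-\epsilon/2$. It follows that $f$, $g$ and their derivatives decay exponentially.

### 6. Behaviour at the other roots

Let $p_j$ be another simple root with $b(p_j)\neq0$. In the topological sector this condition holds for every left-hand root, since $b=Q=0$ would force $p=-D/\lambda>0$.

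Write $I=I(p_j)+\tilde I$, with $\tilde I$ based at $p_j$. By the addition formula, $F$ is a holomorphic function plus

$$
\frac{\sinh\kappa I(p_j)}{\kappa}\,\frac{\sqrt B}{Q^{\ell/2}}\cosh\kappa\tilde I .\tag{A10}
$$

The solution is therefore holomorphic at $p_j$ exactly when $\kappa^{-1}\sinh\kappa I(p_j)=0$. Together with Appendix A.5, this proves (12).

For the tail, draw disjoint cuts from $p_1,p_2,p_3$ towards $\operatorname{Re}p=-\infty$, and continue (8) from $p_0$ through the cut plane. Collapse the contour in (6) onto the cuts. Hankel's formula converts $(p-p_j)^{-\ell/2}$ into $e^{p_jr}r^{\ell/2-1}/\Gamma(\ell/2)$, and Watson's lemma controls the remainder. This gives

$$
A_j=\frac{\sqrt{B(p_j)}}{\Gamma(\ell/2)\,Q'(p_j)^{\ell/2}}\,\frac{\sinh\kappa I(p_j)}{\kappa}.
$$

Squaring and using (A8) gives the amplitudes in (11). The leading terms of (3) give $\rho_j=a/c=-c/b$ at $p_j$.

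## Appendix B: The tunnelling integral

Place the vortices at $(\mp L/2,0)$, with polar coordinates $(r_i,\varphi_i)$ and $\Delta(\mathbf r)=\Delta e^{i(\varphi_1+\varphi_2)}$. Choose the overall sign of $\Delta$ so that $\eta=1$, and rephase $f,g$ to be real. The trial modes are $(u_i,u_i^*)$, with

$$
u_1=e^{i\varphi_2/2}\big(f(r_1),\,e^{i\varphi_1}g(r_1)\big)^{\mathrm T}
$$

and $u_2$ obtained by exchanging the labels. Each has squared norm $\mathcal N=4\pi\int(f^2+g^2)\,r\,\mathrm dr$. Herring's formula on the line $x=0$ reads

$$
\varepsilon\simeq\frac2{\mathcal N}\left|\int\operatorname{Im}\mathcal J\,\mathrm dy\right|,\qquad
\mathcal J=(\partial_xu_2)^\dagger u_1-u_2^\dagger\partial_xu_1+\lambda(u_{2\uparrow}^*u_{1\downarrow}-u_{2\downarrow}^*u_{1\uparrow}).
$$

On this line $r_1=r_2=r$ and $\varphi_1=\pi-\varphi_2=\theta$. The integral is dominated by $\theta=O(L^{-1/2})$, where at leading order

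$$
\operatorname{Im}\mathcal J=-2(ff'-gg'-\lambda fg).
$$

Inserting (11) gives $-r^{-1}\sum_{j,k}A_jA_k\Omega_{jk}e^{(p_j+p_k)r}$, with

$$
\Omega_{jk}=(p_j+p_k)(1-\rho_j\rho_k)-\lambda(\rho_j+\rho_k).
$$

The relations $a=c\rho$ and $b\rho=-c$ at each root imply $(p_j-p_k)\Omega_{jk}=0$ and $\Omega_{jj}=Q'(p_j)/b(p_j)$. Only diagonal terms survive, with

$$
A_j^2\Omega_{jj}=\frac{\sinh^2\kappa I(p_j)}{\pi\kappa^2}
$$

up to a common sign from the rephasing. Finally, $\int r^{-1}e^{2p_jr}\,\mathrm dy=2K_0(-p_jL)$, which yields (13).
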